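\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{lem}[thrm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\Z}{\mathbb{Z}} \nc{\F}{\mathbb{F}} \nc{\kk}{\Bbbk}
\nc{\mfg}{\mathfrak{g}} \nc{\mfh}{\mathfrak{h}} \nc{\mfk}{\mathfrak{k}}
\nc{\mfp}{\mathfrak{p}} \nc{\mfa}{\mathfrak{a}} \nc{\mfsl}{\mathfrak{sl}}
\nc{\mcR}{\mathcal{R}} \nc{\mcB}{\mathcal{B}} \nc{\mcV}{\mathcal{V}}
\nc{\mcF}{\mathcal{F}} \nc{\mcI}{\mathcal{I}} \nc{\mcX}{\mathcal{X}}
\nc{\mcZ}{\mathcal{Z}} \nc{\mcC}{\mathcal{C}}
\nc{\bb}{\mathbf{b}} \nc{\bv}{\mathbf{v}} \nc{\bc}{\mathbf{c}}
\nc{\bt}{\mathbf{t}} \nc{\bQ}{\mathbf{Q}}
\nc{\al}{\alpha} \nc{\eps}{\epsilon} \nc{\ka}{\kappa} \nc{\la}{\lambda}
\nc{\La}{\Lambda} \nc{\Ga}{\Gamma} \nc{\ot}{\otimes} \nc{\wh}{\widehat}
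\nc{\End}{\mathrm{End}} \nc{\tr}{\mathrm{tr}} \nc{\ad}{\mathrm{ad}} \nc{\id}{\mathrm{id}}

\title{Twisted Yangians and completeness of the boundary Bethe ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the commuting double-row transfer matrices of the twisted Yangians attached to the symmetric pairs of an arbitrary simple Lie algebra. For any two diagonal boundary conditions and any irreducible highest weight module, we prove that every admissible solution of the boundary Bethe equations gives a joint eigenvalue, and that every joint eigenvalue has the form predicted by the analytical Bethe ansatz. For the traces of the $S$-matrices of any pair of inner type, we prove that the Bethe ansatz is complete for long generic chains: the spectrum on singular vectors is simple and is in bijection with the admissible solutions.
\end{abstract}

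\maketitle

\section{Introduction}

Twisted Yangians are coideal subalgebras of Yangians attached to symmetric pairs $(\mfg,\mfk)$. Those of type A are due to Olshanskii \cite{Ol} and to Molev and Ragoucy \cite{MR}. Those of types B, C, D were defined in \cite{GR} and identified in small rank by Guay, Regelskis and Wendlandt in \cite{GRW1}; for general pairs see \cite{DMS,Lu}. Much of the interest in their representations comes from open spin chains. Sklyanin \cite{Sk} showed that the traces of the $S$-matrix against a second solution of the reflection equation commute, and the basic problem is to find their joint spectrum.

The expected answer is given by the analytical Bethe ansatz \cite{Re,ACDFR1,ACDFR2}: an eigenvalue should be the vacuum eigenvalue dressed with polynomials $Q_i$, whose roots solve the Bethe equations. For a number of classical pairs, the nested algebraic Bethe ansatz attaches to a solution a vector which is an eigenvector if it is nonzero \cite{BR,GMR,GeR}. In the opposite direction, $Q$-operators were constructed for $\mfsl_2$ in \cite{FS,VW}, and completeness for $\mfsl_2$ with generic non-diagonal boundaries was proved in \cite{KMN}. For closed trigonometric chains of any type, the form of the eigenvalues was conjectured in \cite{FR} and established by Frenkel and Hernandez \cite{FH}. Their argument uses traces over infinite-dimensional modules, regularized by a twist parameter which diagonal open chains do not have. Boundary transfer matrices for general quantum symmetric pairs were defined in \cite{AV}.

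We prove three results, uniformly in the type of $\mfg$. The first two hold for any two boundary conditions which preserve the same Borel and Cartan subalgebras and induce the same diagram automorphism. In particular, they hold for every symmetric pair placed at both ends of the chain.
\begin{itemize}
\item Every joint eigenvalue on an irreducible highest weight module is a dressed vacuum eigenvalue (Theorem \ref{T:form}).
\item Every admissible solution of the Bethe equations gives a joint eigenvalue on that module, with no genericity assumption (Theorem \ref{T:conv}).
\item If one boundary is trivial and the other is any pair of inner type, then for long generic chains the spectrum on singular vectors is simple and is in bijection with the admissible solutions (Theorem \ref{T:compl}). These chains include finite-dimensional ones.
\end{itemize}
We do not prove completeness for two non-trivial boundaries, where it can fail in this form; see the end of Section 5.

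No Bethe vectors are used. As in the theory of integrable boundary states \cite{Go}, we regard a $K$-matrix as an invariant vector in a tensor product. We describe the annihilator of this vector by Drinfeld currents, and use the description to move the universal $R$-matrix into the Cartan subalgebra. We rely on the Gauss decomposition of \cite{GTW} and on asymptotic modules in the sense of \cite{HJ,HZ}. The abelian operator in Section 3.2 is analogous to the abelian $K$-matrices constructed for quasi-split quantum loop symmetric pairs in \cite{ALPV}.

Section 2 fixes the notation and collects the facts we need about Yangians and symmetric pairs. Section 3 constructs the $K$-matrices and the transfer matrices and computes the vacuum eigenvalues. The form of all eigenvalues is found in Section 4. The Bethe equations and completeness are the subject of Section 5.

\section{Yangians and symmetric pairs}

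\subsection{Preliminaries}

Let $\mfg$ be a complex simple Lie algebra with Cartan subalgebra $\mfh$ and simple roots $\al_i$, $i\in I$. We identify $\mfh$ with $\mfh^*$ by the invariant form for which short roots have square length $2$. Choose root vectors with $(x^+_\al,x^-_\al)=1$, and let $\Omega=\sum_a x_a\ot x^a$ be the Casimir tensor. Set
\[
d_{ij}=\tfrac12(\al_i,\al_j),\quad d_i=d_{ii},\quad \zeta_{ij}(w)=\frac{w+d_{ij}}{w-d_{ij}},\quad \Ga=\tfrac12\Z,\quad f^\vee(w)=f(-w).
\]
Two numbers are \emph{congruent} if their difference lies in $\Ga$.

The Yangian $Y\supset U(\mfg)$ is generated by $\xi_{ir},x^\pm_{ir}$ ($i\in I$, $r\ge0$), subject to the Serre relations and
\begin{gather}
[\xi_{ir},\xi_{js}]=0,\qquad [\xi_{i0},x^\pm_{js}]=\pm2d_{ij}x^\pm_{js},\qquad [x^+_{ir},x^-_{js}]=\delta_{ij}\xi_{i,r+s},\label{Y1}\\
[e_{i,r+1},x^\pm_{js}]-[e_{ir},x^\pm_{j,s+1}]=\pm d_{ij}\{e_{ir},x^\pm_{js}\}\qquad(e=\xi\text{ or }x^\pm).\label{Y2}
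\end{gather}
Let $Y^0$ and $Y^\pm$ be generated by the $\xi_{ir}$ and the $x^\pm_{ir}$. Put $\xi_i(w)=1+\sum\xi_{ir}w^{-r-1}$ and $x_i^\pm(w)=\sum x^\pm_{ir}w^{-r-1}$. For $f=\sum f_rw^r\in\C[w]$ write $x_i^\pm[f]=\sum f_rx^\pm_{ir}$ and $\xi_i[f]=\sum f_r\xi_{ir}$. The shift $M(a)$ of a module $M$ is obtained by replacing $w$ with $w-a$ in the currents.

The first of the following identities, expanded in $v^{-1}$, defines linear maps $a_i:\C[w]\to Y^0$. The second is a reformulation of the relations between $\xi$ and $x^\pm$.
\begin{equation}\label{a}
\log\xi_j(v)=\sum_i a_i[\log\zeta_{ij}(v-w)],\qquad \big[a_i[g],x_j^\pm[f]\big]=\pm\delta_{ij}\,x^\pm_j[gf].
\end{equation}
Set $T(h)=\sum_i\al_i(h)a_i[w]$. The generators $J(x)$ of Drinfeld's original presentation depend $\mfg$-equivariantly on $x\in\mfg$, and are given by \cite{Dr,GRW2}
\begin{equation}\label{J}
\begin{gathered}
J(h)=T(h)+\tfrac14\sum_{\al>0}\al(h)\{x^+_\al,x^-_\al\},\qquad J(x^\pm_{i0})=x^\pm_{i1}+q_i^\pm,\\
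q_i^\pm=\pm\tfrac14\sum_{\al>0}\{[x^\pm_{i0},x^\pm_\al],x^\mp_\al\}-\tfrac14\{x^\pm_{i0},\xi_{i0}\}.
\end{gathered}
\end{equation}
Their coproduct is $\Delta J(x)=J(x)\ot1+1\ot J(x)+\frac12[x\ot1,\Omega]$.

\subsection{Highest weight modules}

All modules have finite-dimensional weight spaces. An \emph{$\ell$-weight} is an $I$-tuple of rational functions equal to $1$ at $\infty$, for example $A_{j,b}=(\zeta_{ij}(w-b))_i$. The $\ell$-weight spaces of a module are the generalized eigenspaces of the $\xi_i(w)$. A \emph{configuration} $\bv$ is a finite multiset of pairs $(i,v)\in I\times\C$; we call $i$ the colour of the pair. Put
\[
|\bv|=\sum_{(i,v)\in\bv}\al_i,\qquad \La^{\bv}=\La\prod_{(i,v)\in\bv}A_{i,v}^{-1}.
\]
We use the following known facts; see \cite{GT,GW,HZ}.

\begin{itemize}[itemsep=.5ex]
\item The currents are rational on each weight space. The polar part of $x_i^\pm(w)$ at $b$ multiplies $\ell$-weights by $A_{i,b}^{\pm1}$. So $x_i^\pm[f]$ and $\xi_i[f]$ are defined, as sums of residues, for any germ $f$ at the poles. Identities containing $x_i^\pm(w)$ will mean equality of polar parts at these poles.

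\item For each $\ell$-weight $\La$ there is an irreducible highest weight module $L(\La)$, and its $\ell$-weights have the form $\La^\bb$. The $\ell$-weights of a tensor product are the products of those of the factors. A tensor product of generic shifts of finite-dimensional irreducible modules is irreducible.

\item Let $P,S$ be $I$-tuples of monic polynomials of degree $n$. The irreducible module with highest weight $\La/S$ over the antidominantly shifted Yangian has finite-dimensional weight spaces. Pulling it back along
\[
x_i^+[f]\mapsto x_i^+[P_if],\qquad x_i^-[f]\mapsto x_i^-[f],\qquad \xi_i(w)\mapsto P_i(w)\xi_i(w)
\]
gives a highest weight $Y$-module $W(\La,P,S)$ with highest $\ell$-weight $\La P/S$. The operators $a_i[f]$ depend on $P$ only through scalars.
\end{itemize}

The letter $M$ will always denote a finite-dimensional irreducible module, and $m_0$ its highest $\ell$-weight. Let $\mcC(M)$ be the multiset of configurations $\bb$ such that the $m_0^\bb$ are the $\ell$-weights of $M$, with multiplicities; this is the $q$-character of $M$. We call $M$ \emph{integral} if the zeros and poles of $m_0$ lie in $\Ga$. Then $\mcC(M)$ involves only points of $\Ga$.

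Let $M_{i,k}$ be the Kirillov--Reshetikhin module for which $m_0$ has $i$-th component $(w+kd_i)/w$ and other components $1$. Let $M_i'$ be the fundamental module whose \emph{lowest} $\ell$-weight has $i$-th component $(w-d_i)/w$ and other components $1$. Put $r(j,b)=b+d_j/2$. The next three facts are proved in \cite{FM,He} for quantum loop algebras, and carry over to $Y$ by \cite{GT}.
\begin{enumerate}[label=(K\arabic*)]
\item Every nonempty $\bb\in\mcC(M_{i,k})$ contains $(i,0)$, exactly once if $k=1$.
\item If $\bb\in\mcC(M_{i,k})$ and $r\le r(i,0)$ on $\bb$, then all pairs in $\bb$ have colour $i$.
\item We have $r\le r(i,0)$ on every $\bb\in\mcC(M_i')$.
\end{enumerate}

Whenever we write $W_P=W(1,P,S)$, the roots of $\prod_iS_i$ are assumed pairwise incongruent.

\begin{lem}\label{L:W}
The $\ell$-weights of $W_P$ are of the form $(P/S)^\bb$, where the points of $\bb$ are congruent to roots of $S$. If no root of $P$ is congruent to a root of $S$, then $W_P$ is irreducible.

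If $\bb$ consists of distinct pairs $(i,b)$ with $S_i(b)=0$, then the $\ell$-weight space of $(P/S)^\bb$ is a line. If moreover $P_i(b)=0$ for all $(i,b)\in\bb$, this line is killed by all $x^+_{jr}$.
\end{lem}

\begin{proof}
The highest vector is killed by $x_i^-[S_if]$. By \eqref{Y2}, polar parts of the currents $x^-$ at incongruent points commute up to an invertible factor. Moving polar parts to the right gives the first claim, and shows that the space in the third claim has dimension at most one. It is nonzero, because the currents $x^+$ of the shifted Yangian return a nonzero product of residues of the $\xi_i$. Between two such lines $x_i^+[f]$ acts by a multiple of $P_i(b)f(b)$, which gives the last claim. Finally, if each $P_i$ is invertible at the poles of $x_i^+$, then $Y^+$ has the same image as the positive part of the shifted Yangian. This gives irreducibility.
\end{proof}

Let $N$ be finite-dimensional and irreducible, and let $F=(F_i)$ be invertible at the poles of $N$. By \eqref{a}, the operator $y_F=\exp\sum a_i[\log F_i]$, with $\log F_i$ replaced by an interpolating polynomial, lies in the image of $Y^0$ and satisfies
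\begin{equation}\label{y}
y_F\,x_i^\pm[f]=x_i^\pm[F_i^{\pm1}f]\,y_F .
\end{equation}
These linear equations determine $y_F$ up to a scalar, so up to a scalar it is rational in any parameters. Its eigenvalue on $m^\bb$ is $\prod_{(j,b)\in\bb}F_j(b)^{-1}$ times its eigenvalue on $m$.

\subsection{$R$-matrices}

The universal $R$-matrix \cite{Dr,GTW} intertwines the two coproducts on $N(s)\ot V$, satisfies $(\Delta\ot1)\mcR=\mcR_{13}\mcR_{23}$ and $(1\ot\Delta)\mcR=\mcR_{13}\mcR_{12}$, and begins as
\begin{equation}\label{R2}
\mcR(s)=1+\frac{\Omega}{s}+\frac1{s^2}\Big(\frac{\Omega^2}2+\sum_a\big(x_a\ot J(x^a)-J(x_a)\ot x^a\big)\Big)+O(s^{-3}).
\end{equation}
By \cite{GTW}, $\mcR=\mcR^+\mcR^0\mcR^-$ with $\mcR^+(s)=\mcR^-_{21}(-s)^{-1}$, and the factors have these properties.

\begin{itemize}[itemsep=.5ex]
\item The series $\mcR^-(s)\in(Y^-\ot Y^+)[[s^{-1}]]$ is determined recursively by
\[
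[T(h)\ot1+1\ot T(h)+s\,h\ot1,\ \mcR^-(s)]=-\mcR^-(s)\sum_{\al>0}\al(h)\,x^-_\al\ot x^+_\al .
\]
Hence $\mcR^\pm(s)$ is rational on weight spaces. The first leg of its coefficient of $s^{-k}$ is a combination of words in the $x^\pm_{ir}$ whose indices $r$ sum to at most $k$.

\item $\mcR^-$ is an isomorphism from the standard tensor product to the Drinfeld tensor product. On the latter the currents act by
\begin{equation}\label{D}
\xi_i\ot\xi_i,\qquad x_i^+\ot1+\xi_i\ot x_i^+,\qquad x_i^-\ot\xi_i+1\ot x_i^-,
\end{equation}
where in each term we take the polar parts at the poles of $x_i^\pm$.

\item $\log\mcR^0(s)$ is bilinear in the $a_i[f]$, and $\mcR^0$ intertwines \eqref{D} with its opposite. Equivalently, $\log\mcR^0(s)=\sum_{i,j}(a_i\ot a_j)[\log\zeta_{ij}(s+w-w')]$.
\end{itemize}

If $V$ is generated by a highest vector $\omega$ of $\ell$-weight $\La$, the last formula gives, on $N\ot V$,
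\begin{equation}\label{yH}
\mcR^0(s)=y\,H,\qquad y=\exp\sum_ia_i[\log\La_i(w+s)]\ot1 .
\end{equation}
Here $H$ multiplies $x^-_{j_1}(w_1)\cdots x^-_{j_k}(w_k)\,\omega$ by $\prod_l\xi_{j_l}(w_l-s)$, acting on $N$. In particular, $\mcR(s)$ is rational on $M\ot V$ up to a scalar.

\begin{lem}\label{L:poles}
Let $M$ be integral. On $M\ot W_P$, divide $\mcR(u)$ by the eigenvalue of $\mcR^0(u)$ on $\omega_M\ot\omega$. If $\omega_M$ is the highest vector of $M$, the poles of the quotient are congruent to roots of $P$. If $\omega_M$ is the lowest vector, they are congruent to roots of $S$.
\end{lem}

\begin{proof}
We use a cyclicity argument of the kind found in \cite{GW,HZ}. Modulo terms whose second leg has positive weight, $\Delta x_i^-(w)\equiv 1\ot x_i^-(w)+x_i^-(w)\ot\xi_i(w)$; see \cite[Section 2.3]{HZ}. Hence $x_i^-[S_if](\eta\ot\omega)=x_i^-[P_if]\eta\ot\omega$ for $\eta\in M(u_0)$. If $u_0$ is not congruent to a root of $P$, the product of the highest vectors therefore generates $M\ot\omega$, and so all of $M(u_0)\ot W_P$. The leading coefficient at a pole $u_0$ would be a nonzero intertwiner killing this generator. This proves the first claim.

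The second normalization differs from the first by a product of values of the $P_i/S_i$, so its poles are congruent to roots of $P$ or of $S$. By \eqref{y}, $y$ is polynomial in the coefficients of $P$ in this normalization. So are $\mcR^\pm$ and $H$, and all denominators are independent of $P$. The second claim follows.
\end{proof}

\subsection{Symmetric pairs and boundary conditions}

Every automorphism $\theta$ of $\mfg$ with $\theta^2=\id$ is conjugate to one of the form $\theta(x^\pm_{i0})=\eps_i^{\pm1}x^\pm_{\tau i,0}$. Here $\tau$ is a diagram automorphism with $\tau^2=1$, and $\eps_i\eps_{\tau i}=1$. Let $\mfg=\mfk\oplus\mfp$ be the eigenspace decomposition. If $\tau\al=\al$, then $\theta$ acts on $x_\al^\pm$ by a sign $\eps_\al$. A node $i$ is \emph{noncompact} if $\tau i=i$ and $\eps_i=-1$.

A \emph{boundary condition} is a pair $(\theta,\mu)$, with $\theta$ as above and $\mu\in\mfh$ in the centre of $\mfk$. So $\mu=0$ unless the pair is Hermitian. Put
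\begin{equation}\label{p}
p_i=\al_i(\mu)-\frac{d_i}4+\frac18\sum_{\al>0,\ \tau\al=\al}\eps_\al\,(\al,\al_i)
\end{equation}
if $i$ is noncompact, and $p_i=0$ otherwise. We fix two boundary conditions $(\theta,\mu)$ and $(\theta',\mu')$ with the same $\tau$, mark the data of the second with primes, and set
\begin{equation}\label{B}
c_i(w)=\eps_i\,\frac{w-p_i}{w+p_i},\qquad c'_i(w)=\eps_i'\,\frac{w+p_i'}{w-p_i'},\qquad B_i(w)=\frac{c_i'(w)}{c_i(w)}\,\zeta_{i,\tau i}(2w).
\end{equation}
Note that $B_i(w)B_{\tau i}(-w)=1$, and likewise for $c_i$ and $c_i'$.

\section{$K$-matrices and twisted Yangians}

\subsection{Spherical vectors and Drinfeld currents}

\begin{defn}
A vector in a $Y$-module is \emph{spherical} if it is killed by $\mfk$, by $J(x)+[\mu,x]$ for $x\in\mfp$ and, when $\theta=\id$, by all $[J(x^+_{i0}),J(x^-_{i0})]$. A \emph{spherical covector} is defined in the same way, using $\theta'$ and $J(x)-[\mu',x]$.
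\end{defn}

Up to a shift, this is invariance under the twisted Yangian in Drinfeld's original presentation \cite{DMS}. For each listed element $X$, the difference $\Delta X-X\ot1-1\ot X$ lies in $\mfk\ot Y+Y\ot\mfk$. So tensor products of spherical vectors, or of spherical covectors, are spherical.

\begin{prop}\label{P:cur}
Let $N$ be a finite-dimensional module at whose poles all $c_i,c_i'$ are invertible. A spherical vector in $N$ is killed by
\begin{equation}\label{cur}
\xi_i[f]+\xi_{\tau i}[f^\vee]\qquad\text{and}\qquad x_i^\pm[f]+x^\pm_{\tau i}[(c_i^{\pm1}f)^\vee]
\end{equation}
for all $i$ and $f$. The converse holds if $\mfk$ is a standard Levi subalgebra, including $\mfk=\mfg$. The same is true for covectors, with $c_i'$ and $\mfk'$ in place of $c_i$ and $\mfk$.
\end{prop}

\begin{proof}
\emph{Step 1: the action on a $\mfk$-invariant vector.} On such a vector a $\theta$-odd element $\sum\{x,x'\}$ acts as $\sum[\theta x,x']$. This is seen by splitting $x,x'$ along $\mfk\oplus\mfp$.

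Apply this to $J(h)$ with $h\in\mfh\cap\mfp$. If $\tau\al=\al$ then $\al(h)=0$, and otherwise $[\theta x^+_\al,x^-_\al]=0$. So $J(h)$ acts as $T(h)$.

Next let $i$ be noncompact, and let $n_\al$ be the eigenvalue of $\ad(x_{i0}^-)\ad(x^+_{i0})$ on $x^+_\al$. Then $q_i^+$ acts as $(-\frac14\sum_{\tau\al=\al}\eps_\al n_\al-\frac{d_i}2)\,x^+_{i0}$. Along an $\al_i$-string the signs $\eps_\al$ alternate and $n_{\al-\al_i}-n_\al=(\al,\al_i)$. Hence $-2\sum\eps_\al n_\al=\sum_{\al\ne\al_i}\eps_\al(\al,\al_i)$. The same computation applies to $q_i^-$, and we find that
\[
J(x^\pm_{i0})+[\mu,x^\pm_{i0}]\quad\text{acts as}\quad x_i^\pm[w\pm p_i].
\]

Finally let $\theta=\id$. By \eqref{J}, $\xi_{i2}=[x^+_{i1},x^-_{i1}]$ acts as
\[
[J(x^+_{i0}),J(x^-_{i0})]+J\big(\ad(q_i^-)x^+_{i0}-\ad(q_i^+)x^-_{i0}\big).
\]
The Chevalley involution exchanges $q_i^+$ with $q_i^-$ and $x^\pm_{i0}$ with $-x^\mp_{i0}$, and is $-1$ on $\mfh$. So the last term vanishes.

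\emph{Step 2: the higher relations.} Let $\mfa$ be the annihilator of a spherical vector. It is closed under commutators, and $\mfa\cap Y^0$ is an ideal of $Y^0$.

Suppose $\tau i\ne i$. Choose $h\in\mfh\cap\mfp$ with $\al_i(h)=1$, and commute $T(h)$ repeatedly with $x^\pm_{i0}+\eps_i^{\pm1}x^\pm_{\tau i,0}$. This gives the second family in \eqref{cur}. Commutators of these elements give the first.

Suppose $\tau i=i$. Put $e_i^\pm=w\pm p_i$ if $i$ is noncompact, and $e^\pm_i=1$ otherwise. We know that $x_i^\pm[e_i^\pm]\in\mfa$, and we must show that $x_i^\pm[e_i^\pm w^{2r}]$ and $\xi_{i,2r}$ lie in $\mfa$. Call a node $j$ good if $\xi_j(v)-\xi_{\tau j}(-v)$ has coefficients in $\mfa$ up to order $v^{-3}$. Then the coefficient of $v^{-3}$ in $\log\xi_j(v)-\log\xi_{\tau j}(-v)$ lies in $\mfa$. By \eqref{a}, the commutator with it multiplies the argument of $x_i^\pm[\,\cdot\,]$ by $\pm4d_{ij}(w^2+d_{ij}^2/3)$. So if $d_{ij}\neq0$ we get all $x_i^\pm[e_i^\pm w^{2r}]$, then all $\xi_i[e_i^+e_i^-w^{2r}]$, and then all $\xi_{i,2r}$, since $\xi_{i0}\in\mfa$. In particular, $i$ is good.

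It remains to find one good node, as the Dynkin diagram is connected. A node moved by $\tau$ is good. A noncompact node is good, because $\xi_i[w^2-p_i^2]\in\mfa$. If there is neither, then $\theta=\id$ and all nodes are good by Step 1.

\emph{Step 3.} If $\mfk$ is a standard Levi subalgebra, a vector killed by \eqref{cur} is $\mfk$-invariant, and $\mfp$ is generated over $\mfk$ by the noncompact $x^\pm_{i0}$. So the converse follows from Step 1. For covectors, apply the anti-automorphism $\varpi$ which fixes $\xi_{ir}$ and exchanges $x^+_{ir}$ with $x^-_{ir}$. It satisfies $\varpi J(x)=J(\varpi x)$, and turns spherical covectors into spherical vectors for $(\varpi\theta'\varpi,\mu')$.
\end{proof}

\subsection{$K$-matrices}

Let $\psi$ be the anti-automorphism of $Y$ given by
\[
\psi(\xi_i(w))=\xi_{\tau i}(-w),\qquad \psi(x_i^\pm[f])=-x^\pm_{\tau i}[f^\vee].
\]
Then $\psi(x)=-\tau x$ and $\psi(J(x))=J(\tau x)$. Let $M^\sharp$ be $M^*$ with the action through $\psi$, and put
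\[
N_M=M(u)\ot M^\sharp(-u).
\]
This is an irreducible module over $\C(u)$. We identify it with $\End\,M(u)$, so that $(X\ot X')\cdot K=XK\psi(X')$. For an $\ell$-weight $m$, set $\wh m_i(w)=m_i(w-u)\,m_{\tau i}(-w-u)$. We view $\ell$-weights as characters of $Y^0$.

\begin{prop}\label{P:K}
The module $N_M$ has a nonzero spherical vector $\ka$ and a nonzero spherical covector $\ka'$, each unique up to a factor in $\C(u)$. They can be normalized so that $\phi_M(X)=\ka'(X\ka)$ satisfies
\begin{equation}\label{phi}
\phi_M(X)=\sum_{\bb\in\mcC(M)}\wh{m_0^\bb}(X)\prod_{(j,b)\in\bb}B_j(u+b)^{-1}\qquad\text{for }X\in Y^0 .
\end{equation}
\end{prop}

\begin{proof}
\emph{Uniqueness and \eqref{phi}.} Pass to the Drinfeld tensor product, and let $\ka,\ka'$ become $K$ and $\tr(K'\,\cdot\,)$.The first family in \eqref{cur} says that $K$ commutes with $\xi_i(w)\xi_{\tau i}(-w)^{-1}$. Taking the polar part near $w=u$ of the logarithmic derivative, we see that this is equivalent to $K$ commuting with $Y^0$. The same holds for $K'$.

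For the second family it suffices to take $f$ supported near $u$. Write $\eta_i=\xi_{\tau i}(-w)$ and omit the argument $w$. By \eqref{D}, the conditions become
\begin{equation}\label{KK}
x_i^+K=c_i\,\eta_iKx_i^+,\quad Kx_i^-=c_i\,x_i^-K\eta_i,\quad K'x_i^+=c_i'\,x_i^+K'\eta_i,\quad x_i^-K'=c_i'\,\eta_iK'x_i^- .
\end{equation}
So $K$ and $K'$ are determined by their eigenvalues on the highest vector of $M$.

We have $\eta_i^{-1}x_i^\pm\eta_i=\zeta_{i,\tau i}(2w)^{\pm1}x_i^\pm$, so \eqref{KK} gives $KK'x_i^\pm=B_i^{\pm1}x_i^\pm KK'$. Thus $KK'$ is proportional to $y_B$. Normalize it to be $1$ on the highest vector. Since $\xi_i(w)\cdot K=\xi_i(w)\xi_{\tau i}(-w)K$, taking the trace gives \eqref{phi}.

\emph{Existence.} By the use of $\varpi$, it suffices to treat $\ka$. Put $L_{ij}(w,w')=\log\zeta_{\tau i,j}(-w-w')$, which equals $L_{ji}(w',w)$. Let $g$ be an element of the simply connected torus with $\al_i(g)=\eps_i^{-1}$, and define
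\[
K^0=\exp\Big(-\tfrac12\sum_{i,j}a_ia_j[L_{ij}(w,w')]-\sum_ia_i\big[\log(c_i/\eps_i)+\tfrac12L_{ii}(w,w)\big]\Big)\,g .
\]
After the shift by $u$, this is an element of $Y^0[[u^{-1}]]\,g$. By \eqref{a} we have $\log\eta_i=\sum_ja_j[L_{ij}(w,\cdot)]$, and it follows that $K^0$ satisfies the first two equations in \eqref{KK}.

Hence $\mathbf K=\mcR^-(2u)^{-1}\cdot K^0\in Y[[u^{-1}]]\,g$ gives a vector killed by \eqref{cur} in every $N_M$. By Proposition \ref{P:cur}, it is spherical if $\mfk$ is a standard Levi subalgebra. Existence is invariant under conjugating $(\theta,\mu)$, so this settles the trivial and the Hermitian pairs.

In the remaining cases $\mu=0$. Each condition for $\mathbf K$ to be spherical is the vanishing of an element of $Y((u^{-1}))\,g$. By uniqueness, this element vanishes on every $M$ for which $N_M$ has a spherical vector. If $M_1\ot M_2$ is irreducible, then $N_{M_1}\ot N_{M_2}\cong N_{M_1\ot M_2}$, so the class of such $M$ is closed under shifts and irreducible tensor products. Tensor products of generic shifts of one non-trivial module separate the points of $Y$. This follows from the PBW theorem and the same statement for $U(\mfg[t])$; cf.\ \cite[Appendix A]{GTW}. So one non-trivial $M$ suffices.

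Let $C_\mfk$ be the Casimir element of $\mfk$, and $c$ its eigenvalue on $\mfp$. By the formula for $\Delta J(x)$, the vector $\tilde Kg\in N_M$ is spherical if $\tilde K$ commutes with $\mfk$ and
\[
[J(x)+(u-c/4)x,\ \tilde K]=\tfrac14\{[x,C_\mfk],\tilde K\}\qquad(x\in\mfp).
\]
Let $\tilde K$ act by scalars $k_U$ on $\mfk$-components $U$, on which $C_\mfk$ acts by $C_U$. If $\mfp$ links $U$ to $U'$ and $J(\mfp)$ does not, the condition is
\begin{equation}\label{tree}
(4u-c)(k_U-k_{U'})=(C_U-C_{U'})(k_U+k_{U'}).
\end{equation}
In types A and C take the vector representation, on which $J=0$. It has at most two components, so there is a solution. In the other types take Drinfeld's module $\mfg\oplus\C$ \cite{Dr,CP}, shifted so that $J(x)$ maps $\mfg$ to $\C$ and $\C$ to $\mfg$. Set $k_\C=k_\mfp$, and solve \eqref{tree} for each simple ideal of $\mfk$.
\end{proof}

\subsection{Twisted Yangians and transfer matrices}

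Applying $\mcR_{13}(u)\mcR_{23}(-u)$ to $\ka\ot1$ gives a matrix
\[
S_M(u)=\mcR(u)\,(\ka\ot1)\,(\psi\ot1)(\mcR(-u))\in\End\,M\ot Y((u^{-1})).
\]
Its coefficients generate the twisted Yangian of $(\theta,\mu)$. For the vector representation of $\mathfrak{so}_N$ or $\mathfrak{sp}_N$, this is the $S$-matrix $T(u-\ka/2)K(u)T(-u+\ka/2)^t$ in the notation of \cite{GR,GRW1}, up to a scalar and an affine change of $u$. Equation \eqref{tree} recovers the matrices $K(u)$ of types BDI and CII listed there.

\begin{defn}
The \emph{transfer matrices} are the series $\bt_M(u)=(\ka'\ot1)S_M(u)$. Their coefficients generate the \emph{Bethe subalgebra} $\mcB\subset Y$.
\end{defn}

The algebra $\mcB$ commutes with $\mfk\cap\mfk'\supset\mfh^\tau$. For $\gamma\in\sum\Z_{\ge0}\al_i$, let $\bar\gamma\in\Z_{\ge0}^{I/\tau}$ be obtained by summing the coefficients over $\tau$-orbits. If $V$ has highest weight $\la$, let $V[\beta]$ be the sum of its weight spaces of weights $\la-\gamma$ with $\bar\gamma=\beta$. This is a finite-dimensional $\mcB$-module. In particular, $\mcB$ acts on a highest vector of $\ell$-weight $\La$ by a character $\chi_\La$.

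Let $\nu_M(u;\La)$ be the eigenvalue of $\mcR^0_{13}(u)\mcR^0_{23}(-u)$ on the product of the highest vector of $M$, the lowest vector of $M^\sharp$ and a highest vector of $\ell$-weight $\La$. On a module with highest $\ell$-weight $\La$ we use the rational function
\[
t_M(u)=\bt_M(u)/\nu_M(u;\La).
\]
To $\La$ and a configuration $\bv$ we attach
\[
Z_i(w)=B_i(w)\frac{\La_i(w)}{\La_{\tau i}(-w)},\qquad Q_i(w)=\prod_{(i,v)\in\bv}(w-v)\prod_{(\tau i,v)\in\bv}(w+v).
\]
For an $\ell$-weight $m$, put $Q[m](u)=\prod_i\prod_aQ_i(u+a)^{\mathrm{ord}_am_i}$. Define
\begin{equation}\label{E}
E_M(u;\La,\bv)=\sum_{\bb\in\mcC(M)}Q[m_0^\bb](u)\prod_{(j,b)\in\bb}Z_j(u+b)^{-1}.
\end{equation}
For example, take $\mfg=\mfsl_2$, $\eps_1=\eps_1'=-1$ and $M=M_{1,1}$. Then \eqref{E} is Sklyanin's expression
\[
\frac{Q(u-1)}{Q(u)}+\frac{2u-1}{2u+1}\,\frac{(u-p)(u-p')}{(u+p)(u+p')}\,\frac{\La(-u)}{\La(u)}\,\frac{Q(u+1)}{Q(u)} .
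\]

\begin{prop}\label{P:vac}
We have $\chi_{\La^\bv}(\bt_M(u))=\nu_M(u;\La)\,E_M(u;\La,\bv)$. Moreover, $\bt_{M(a)}(u)=\bt_M(u+a)$, and $\bt_{M_1}\bt_{M_2}=\bt_{M_1\ot M_2}$ whenever $M_1\ot M_2$ is irreducible. The algebra $\mcB$ is commutative.
\end{prop}

\begin{proof}
On a highest vector only $\mcR^0$ contributes. By \eqref{yH}, the eigenvalue of $t_M$ is $\phi_M(y_\La)$, where $y_\La$ is normalized to have eigenvalue $1$ on $\wh{m_0}$. Since $\wh{A_{j,b}}=A_{j,u+b}A^{-1}_{\tau j,-u-b}$, formula \eqref{phi} gives the claim for $\bv=\emptyset$. Replacing $\La$ by $\La^\bv$ multiplies $\nu_M$ by $Q[m_0]$, and multiplies $Z_j(u+b)$ by $Q[A_{j,b}](u)$. This gives the general case.

By uniqueness of spherical vectors and covectors, the two identities hold up to a scalar function. The scalar is $1$, because the vacuum eigenvalues satisfy them and are nonzero for suitable $\La$. Finally, $M_1(a)\ot M_2$ is irreducible and isomorphic to $M_2\ot M_1(a)$ for generic $a$. So $\mcB$ is commutative.
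\end{proof}

\section{Eigenvalues of the transfer matrices}

\subsection{Statement and a specialization lemma}

We say that a character of $\mcB$ \emph{occurs} in a space if it has an eigenvector there.

\begin{thrm}\label{T:form}
Every character of $\mcB$ occurring in $L(\La)[\beta]$ equals $\chi_{\La^\bv}$ for a configuration with $\overline{|\bv|}\le\beta$. In other words, the corresponding eigenvalue of every $t_M(u)$ is given by \eqref{E}, with polynomials $Q_i$ that do not depend on $M$.
\end{thrm}

Passing to irreducible subquotients, we get the same statement for highest weight modules and their tensor products. We shall prove the theorem at the generic point of a family, and then specialize.

\begin{lem}\label{L:spec}
Consider a family of modules over an integral domain $A$, with free weight spaces, whose highest $\ell$-weight $\La$ consists of ratios of monic polynomials over $A$. Let $A$ be contained in an algebraically closed field $\mathbb K$, and let $\pi:A\to\C$ be a homomorphism over the field of definition.

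The characters occurring in degree $\beta$ at $\pi$ are exactly the images of those occurring over $\mathbb K$, under the places $\mathbb K\to\C\cup\{\infty\}$ extending $\pi$. The image of $\chi_{\La^\bv}$ is $\chi_{\pi(\La)^{\bv'}}$, where $\bv'$ consists of the finite images of the points of $\bv$.
\end{lem}

\begin{proof}
The $A$-algebra generated by $\mcB$ in degree $\beta$ is integral and torsion-free over $A$. So its minimal primes meet $A$ trivially. A character at $\pi$ factors through the quotient by one of them, and extends to a place by Chevalley's theorem. Conversely, an eigenvector can be rescaled so that its reduction is finite and nonzero. For the last claim, rescale each $Q_i$ in the same way and reduce \eqref{E}.
\end{proof}

Let $A=\C[s,\la_i]_{i\in I}$, and consider the family $\mcV=W(\La,P,S)(-s)$ with $S_i=w$ and $P_i=w-s-\la_i$. Its highest $\ell$-weight is
\[
\tilde\La_i(w)=\La_i(w+s)\,\frac{w-\la_i}{w+s},
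\]
and at $s=\la_i=0$ it has $L(\La)$ as a quotient. Embed $A$ in a field of Laurent series:
\[
A\subset\F=\C(\sigma_i)_{i\in I}((u^{-1})),\qquad \la_i=\sigma_iu,\qquad s=u^2 .
\]
For the rest of this section, $Z_i$ is formed from $\tilde\La$. For any $b\in\C$ we then have
\begin{equation}\label{z}
Z_i(u+b)=z_i+O(u^{-1}),\qquad z_i=\frac{\eps_i'}{\eps_i}\,\frac{\sigma_i-1}{\sigma_{\tau i}+1}.
\end{equation}
The $z_i$ are algebraically independent and generate $\C(\sigma)$. They will play the role of the missing twist.

\subsection{The radial part of the $R$-matrix}

The poles of $N_M$ lie in two clusters, $u+\C$ and $-u+\C$. For $e=\xi,x^+,x^-$ and $\varepsilon=\pm$, define the \emph{local mode} $e_{ir\varepsilon}=e_i[f]$. Here $f=(w-\varepsilon u)^r$ near the cluster $\varepsilon u+\C$, and $f=0$ near the other cluster.

Regard the local modes as letters. Give $x^\pm_{ir\varepsilon}$ degree $1$ and $\xi_{ir\varepsilon}$ degree $2$ in the $\tau$-orbit of $i$. Let $\mcF$ be the $\C(\sigma)$-vector space with basis the words of multidegree at most $2\beta$. Let $\mcF^0\subset\mcF$ be spanned by the words in the $\xi_{ir+}$.

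On a given $N_M$ these words span a finite-dimensional space over $\C(\sigma)$, so $\mcF((u^{-1}))$ acts on $N_M\ot\F$. Let $y=y_{\tilde\La}$, normalized to have eigenvalue $1$ on $\wh{m_0}$.

\begin{prop}\label{P:rad}
There is $G\in\mcF^0((u^{-1}))\ot\End\,\mcV[\beta]$ such that, for all $M$, we have $t_M(u)=\phi_M(yG)$ on $\mcV[\beta]$.
\end{prop}

\begin{proof}
We first find such an element in $\mcF((u^{-1}))\ot\End\,\mcV[\beta]$. By \eqref{yH}, $t_M(u)$ is obtained by applying $\phi_M$ to $y\,(y^{-1}\mcR^+(s)y)\,H\,\mcR^-(s)$.

Consider the block from $\mcV[\beta]$ to itself. If $\mcR^-$ contributes letters $x^-$ of multidegree $\gamma$, then $H$ contributes at most $\beta-\gamma$ letters $\xi$, and $\mcR^+$ contributes letters $x^+$ of multidegree $\gamma$. So the total multidegree is at most $2\beta$.

Now rewrite everything in local modes, using \eqref{y} for the conjugation by $y$. The coefficient of $s^{-k}$ has mode indices summing to at most $k$, and its second leg has bounded degree in $P$. So it is $O(u^{k+\mathrm{const}})$, and the series converges for $s=u^2$. The result does not depend on $M$.

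Let $\mcI$ be the closed subspace of all $X\in\mcF((u^{-1}))$ with $\phi_M(yX)=0$ for every $M$. Let $\mcI_0\subset\mcF$ be the space of constant terms of elements of $\mcI\cap\mcF[[u^{-1}]]$. By successive approximation, it suffices to prove that $\mcF=\mcI_0+\mcF^0$. Modulo $\mcI_0$, the following rules hold for words in $\mcF$.

\begin{enumerate}[label=(\alph*),itemsep=.5ex]
\item Letters from different clusters commute. For \eqref{Y1}, apart from its middle relation, this is exact. For the rest, test \eqref{Y2} on the two clusters: its left side is $\pm2u$ times the commutator, plus bounded terms.

\item Letters from the cluster $+$ satisfy \eqref{Y1} and \eqref{Y2}. Only the middle relation in \eqref{Y1} is not exact, and it follows from (a).

\item At the right end of a word, $e_{ir+}$ can be exchanged with a nonzero multiple of $e_{\tau i,r,-}$, by Proposition \ref{P:cur}. The same holds at the left end, by Proposition \ref{P:cur} and \eqref{y}.
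\end{enumerate}

By (a) and (c), every word is congruent to a multiple of a word in the letters $+$. Given such a word, reflect its last letter by (c), move it to the left end by (a), and reflect it back. For $x_i^\pm[f]$, the two reflections multiply $f$ by
\[
\big(c_i\tilde\La^\vee_{\tau i}/c_i'\tilde\La_i\big)^{\pm1}=z_i^{\mp1}+O(u^{-1}).
\]
We obtain
\begin{equation}\label{cyc}
X\,x^\pm_{ir+}\equiv z_i^{\mp1}\,x^\pm_{ir+}\,X .
\end{equation}

Order the words by length, and then by the sum of the mode indices. By (b), modulo lower words, the letters $\xi$ commute with all letters, and the letters $x^+$ commute with the letters $x^-$.

Suppose that a word $X$ contains letters $x^-$, of total weight $-\gamma\neq0$. Move them to the right end, cycle them to the left end by \eqref{cyc}, and move them back. Their order is unchanged, so $X\equiv z^\gamma X$ modulo lower words. As $z^\gamma\ne1$, the word $X$ is congruent to a combination of lower words. If $X$ contains letters $x^+$ only, besides $\xi$, the same argument applies to them. No step raises the multidegree, so induction completes the proof.
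\end{proof}

\subsection{Multiplicativity and $Q$-operators}

For a complex $\ell$-weight $m$, let $G(m)\in\End\,\mcV[\beta]\ot\F$ be the value of $G$ at the character $\wh m$. Each coefficient of this series in $u^{-1}$ is a polynomial in the expansion coefficients of $m$ at $\infty$. By \eqref{phi} and Proposition \ref{P:rad},
\begin{equation}\label{tG}
t_M(u)=\sum_{\bb\in\mcC(M)}G(m_0^\bb)\prod_{(j,b)\in\bb}Z_j(u+b)^{-1}.
\end{equation}

\begin{prop}\label{P:mult}
We have $G(1)=1$ and $G(mm')=G(m)G(m')$.
\end{prop}

\begin{proof}
For the first claim, take $M$ trivial. If the second fails, let $\Pi(m,m')$ be the leading coefficient in $u^{-1}$ of a nonzero matrix entry of $G(mm')-G(m)G(m')$. It is a nonzero polynomial function with coefficients in $\C(z)$.

Let $M=L(m_0)$ and $M'=L(m_0')$ have an irreducible tensor product. Proposition \ref{P:vac}, together with \eqref{tG} and \eqref{z}, gives
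\[
\sum_{\bb\in\mcC(M),\ \bb'\in\mcC(M')}z^{-|\bb|-|\bb'|}\,\Pi(m_0^\bb,m_0'^{\,\bb'})=0 .
\]
Clear denominators so that $\Pi$ is polynomial in the $z_i^{-1}$. Then its nonzero homogeneous part of lowest degree vanishes at all such pairs $(m_0,m_0')$. Taking products of generic shifts of fundamental modules, in arbitrary number, we see that these pairs are Zariski dense. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:form}]
Let $m^{i,a}$ have $i$-th component $(w-a)/w$ and other components $1$. Put $x=u+a$.

If $\tau i=i$, the only nonzero mode of $\wh{m^{i,a}}$ in the cluster $+$ is $\xi_{i0+}=(u^2-x^2)/2u$. If $\tau i\ne i$, it is $\xi_{i0+}=u-x$. Let $\beta_i$ be the component of $\beta$ at the orbit of $i$. A word in $\mcF^0$ has at most $\beta_i$ letters from this orbit. Hence $G(m^{i,a})=\bQ_i(x)$ for a polynomial $\bQ_i$ with coefficients in $\End\,\mcV[\beta]\ot\F$. It is even of degree at most $2\beta_i$ in the first case, and has degree at most $\beta_i$ in the second.

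In the second case, put $x'=u+a'$. The nonzero modes of $\wh{m^{i,a}m^{\tau i,a'}}$ in the cluster $+$ are $(u-x)(u+x')/2u$ and $(u+x)(u-x')/2u$. They are invariant under $(x,x')\mapsto(-x',-x)$. Therefore
\begin{equation}\label{sym}
\bQ_i(x)\,\bQ_{\tau i}(x')=\bQ_i(-x')\,\bQ_{\tau i}(-x).
\end{equation}

By Proposition \ref{P:mult}, the operators $\bQ_i(u+a)$ commute and are invertible, and $G(m)=\bQ[m](u)$ for every $m$. Apply \eqref{tG} to all shifts $M(a)$. We obtain an identity of rational functions of $w$ over $\F$:
\begin{equation}\label{TQ}
t_M(w)=\sum_{\bb\in\mcC(M)}\bQ[m_0^\bb](w)\prod_{(j,b)\in\bb}Z_j(w+b)^{-1}.
\end{equation}

A character occurring in $\mcV[\beta]$ over $\overline\F$ has an eigenvector which is also an eigenvector of the $\bQ_i$. Their eigenvalues are nonzero polynomials $Q_i$, and $Q_{\tau i}$ is proportional to $Q_i^\vee$ by \eqref{sym}. Up to scalars, they come from a configuration $\bv$ with $\overline{|\bv|}\le\beta$. By \eqref{TQ} and Proposition \ref{P:vac}, the character is $\chi_{\tilde\La^\bv}$. Now apply Lemma \ref{L:spec} at $s=\la_i=0$.
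\end{proof}

Every $q$-character is a polynomial in the $q$-characters of shifted fundamental modules. So \eqref{TQ} expresses $\bt_M(u)$ as a polynomial over $\C(u)$ in the series $\bt_{M_{i,1}}(u+a)$. This holds on every $L(\La)$, hence in $Y$. Thus $\mcB$ is generated by the transfer matrices of integral modules, and from now on we use only those.

\section{Bethe equations and completeness}

\subsection{Cancellation of poles}

We identify configurations which have the same polynomials $Q_i$.

\begin{defn}
A configuration $\bv$ is \emph{admissible} for $\La$ if each $Q_i$ has simple roots and, at each root $v$ of $Q_i$, the function $Z_i$ is finite and nonzero and $Q_j(v\pm d_{ij})\ne0$ whenever $d_{ij}\ne0$. The \emph{Bethe equations} are
\begin{equation}\label{BAE}
X_i(v)=-1\quad\text{for all }(i,v)\in\bv,\qquad\text{where}\quad X_i(w)=Z_i(w)\prod_j\frac{Q_j(w-d_{ij})}{Q_j(w+d_{ij})} .
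\end{equation}
\end{defn}

Since $X_i(w)X_{\tau i}(-w)=1$, the equations at $(i,v)$ and at $(\tau i,-v)$ are equivalent. The next lemma shows how they arise. It also shows that congruent roots are more costly than isolated ones.

\begin{lem}\label{L:cluster}
Fix the polynomials $Q_i$ and a coset $C$ of $\Ga$ containing some of their roots. In \eqref{E}, replace the $Z_j^{-1}$ by arbitrary holomorphic germs $\mathsf z_j$ along $C$. Suppose that $E_M$ is regular on $C$ for all integral $M$.
\begin{enumerate}
\item If the only root in $C$ is a simple root $v$ of $Q_i$, then the Bethe equation holds at $(i,v)$.
\item Otherwise, the jets of the $\mathsf z_j$ lie in a subvariety $\mcZ$ of codimension at least $2$, defined over the field generated by the roots of the $Q_j$. The number and the order of the jets involved are bounded in terms of $\mfg$ and the degrees of the $Q_j$.
\end{enumerate}
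\end{lem}

\begin{proof}
(1) Take $M=M_{i,1}$. Since $\xi_i(w)=1+[x_i^+(w),x^-_{i0}]$, the $i$-th component of an $\ell$-weight $m$ of $M$ can have a pole at $0$ only if one of $mA_{i,0}^{\pm1}$ is also an $\ell$-weight. By (K1), this forces $m=m_0$ or $m=m_0A_{i,0}^{-1}$. The corresponding terms of $E_M$ add up to
\begin{equation}\label{two}
\frac{Q_i(u-d_i)}{Q_i(u)}\big(1+X_i(u)^{-1}\big),
\end{equation}
and all other terms are regular at $v$.

(2) Call $(i,v)$ a root if $v\in C$ and $Q_i(v)=0$. Let $\mcZ$ be defined by the polar coefficients at $u=v$ of $E_{M_i'}$ and of $E_{M_{i,k}}$ with $k\le\deg Q_i$, for all roots $(i,v)$. These are polynomials in the jets of the $\mathsf z_j$ at finitely many pairs $(j,b)$. Suppose that they have a common irreducible factor $F$.

Given a root $(i,v)$, choose $k\le\deg Q_i$ with $Q_i(v-kd_i)\ne0$. The first term $Q_i(u-kd_i)/Q_i(u)$ of $E_{M_{i,k}}$ has a pole at $v$. So some polar coefficient $\Phi_{i,v}$ has a nonzero constant term. By (K1), $\Phi_{i,v}$ reduces to this constant when the jet at $(i,v)$ is set to zero. Hence $F$ depends on the jet at every root.

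Now let $(i,v)$ be a root which maximizes $r$. The lowest term of $E_{M_i'}$ contains the factor $Q_i(u+d_i)/Q_i(u)$, which has a pole at $v$. Distinct configurations give distinct multidegrees in the jets, so some polar coefficient of $E_{M_i'}$ is nonzero. By (K3), $F$ depends only on pairs with $r\le r(i,v)$. Set all other jets to zero in $\Phi_{i,v}$. The result is nonzero and divisible by $F$, and by (K2) it involves only the colour $i$. So $F$ involves only the colour $i$, and all roots have this colour.

Finally, let $(i,v)$ be the leftmost root, and set the jets of the other colours to zero in $E_{M_{i,1}}$. What remains is \eqref{two}. Its polar coefficients are not all zero and involve only the jet at $(i,v)$, so $(i,v)$ is the only root. If its multiplicity is $l$, these coefficients define an affine subspace of codimension $l$. Since $F$ divides them all, $l=1$. This is case (1), a contradiction.
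\end{proof}

\subsection{From solutions to eigenvalues}

Let $V=L(\La)$. Let $\kk\subset\C$ be a countable algebraically closed field over which $\La$ and the boundary conditions are defined. \emph{Generic} will mean that all roots involved are algebraically independent over $\kk$. Fix a generic tuple $S$ of monic polynomials of degree $n$, where $n$ is large compared with the sizes of the configurations considered. We study the family $V\ot W_P$.

Call a coset of $\Ga$ \emph{regular} if it does not meet $\kk$ and contains no root of any $P_j(w)S_j(-w)$. On a regular coset, the functions $Z_j^{-1}$ formed from $\La P/S$ have no poles. By Lemma \ref{L:poles}, neither do the operators $t_M(u)$ on $V\ot W_P$; the poles coming from $V$, $\ka$ and $\ka'$ lie in $\kk$. If $(P,S)$ is generic and $v\notin\kk$, then at least one of the cosets $\pm v+\Ga$ is regular.

We also need special points of the family. Let $\bb$ consist of distinct pairs $(i,b)$ with $S_i(b)=0$. Let $P^\bb$ vanish at these pairs, and let its other roots be generic together with $S$.

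\begin{lem}\label{L:uniq}
Let $P$ be generic or equal to $P^\bb$. If $n$ is large compared with $\bb$, $\bv$ and $\bv'$, then $\chi_{(\La P/S)^\bv}=\chi_{(\La P/S)^{\bv'}}$ implies $\bv=\bv'$.
\end{lem}

\begin{proof}
For each $i$, some root $b$ of $S_i$ lies in a regular coset containing no root of the $Q_j$ or the $Q_j'$. As $Z_i(b)^{-1}=0$, (K1) gives $E_{M_{i,k}}(b)=Q_i(b-kd_i)/Q_i(b)$ for all $k$. These values determine $Q_i$.
\end{proof}

For $\gamma\in\sum\Z_{\ge0}\al_i$, let $\mcX_\gamma(\La)$ be the variety of pairs $(P,\bv)$ such that $\bv$ is an ordered configuration with $|\bv|=\gamma$ which is admissible for $\La$, and
\begin{equation}\label{lin}
X_i(v)\,P_i(v)\,S_{\tau i}(-v)+P_{\tau i}(-v)\,S_i(v)=0\qquad\text{for all }(i,v)\in\bv .
\end{equation}
Here $X_i$ is formed from $\La$. So \eqref{lin} are the Bethe equations for $\La P/S$, with denominators cleared.

For fixed $\bv$ they are independent affine-linear conditions on $P$. Indeed, $S_i(v)$ and $S_{\tau i}(-v)$ do not both vanish, and the pairs $(i,v)$, $(\tau i,-v)$ are all distinct. Hence $\mcX_\gamma(\La)$ is \emph{irreducible}, of the same dimension as the space of tuples $P$. A point of it at which $P$ is generic is therefore a generic point over $\kk(S)$. Note also that $(P,\bb)\in\mcX_{|\bb|}(\La)$ whenever $P$ vanishes at $\bb$.

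\begin{prop}\label{P:main}
For every $(P,\bv)\in\mcX_\gamma(\La)$, the character $\chi_{(\La P/S)^\bv}$ occurs in $(V\ot W_P)[\bar\gamma]$.
\end{prop}

\begin{proof}
Choose $\bb$ with $|\bb|=\gamma$. By Lemma \ref{L:W}, $V\ot W_{P^\bb}$ contains a highest vector of $\ell$-weight $(\La P^\bb/S)^\bb$. By Lemma \ref{L:spec}, its character is a specialization of a character $\chi$ occurring in $(V\ot W_P)[\bar\gamma]$ for generic $P$. By Theorem \ref{T:form}, $\chi=\chi_{(\La P/S)^\bv}$ with $\overline{|\bv|}\le\bar\gamma$.

By Lemmas \ref{L:spec} and \ref{L:uniq}, $\bv$ specializes to $\bb$. So we may take $|\bv|=\gamma$, and the roots of the $Q_j$ are pairwise incongruent and lie outside $\kk$. For each $(i,v)\in\bv$, apply Lemma \ref{L:cluster}(1) on a regular coset $\pm v+\Ga$. This shows that $(P,\bv)\in\mcX_\gamma(\La)$.

The claim thus holds at a generic point of $\mcX_\gamma(\La)$. By Lemma \ref{L:spec}, it holds at every point.
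\end{proof}

\begin{thrm}\label{T:conv}
Let $\La$ be any $\ell$-weight, and let $\bv$ be an admissible solution of the Bethe equations for $\La$. Then $\chi_{\La^\bv}$ occurs in $L(\La)[\beta]$ for some $\beta\le\overline{|\bv|}$. That is, $L(\La)$ has a nonzero vector on which every $t_M(u)$ acts by $E_M(u;\La,\bv)$.
\end{thrm}

\begin{proof}
Take $P=S$. Then $(S,\bv)\in\mcX_{|\bv|}(\La)$, so $\chi_{\La^\bv}$ occurs in $(V\ot W_S)[\overline{|\bv|}]$.

For $c\in\kk$, the translate $S(w-c)$ is again generic. So the same character occurs in $(V\ot W_S(c))[\overline{|\bv|}]$ for infinitely many $c$. The operators $t_M(u)$ on this space are rational in $c$, and by \eqref{R2} they tend to $t_M(u)\ot1$ as $c\to\infty$. A limit point of the eigenlines is an eigenline for all $t_M(u)\ot1$, with the same eigenvalues.
\end{proof}

\subsection{Completeness}

Assume now that $\theta'=\id$. Then $\tau=1$, and $(\theta,\mu)$ is any boundary condition of inner type. The covector $\ka'$ is $\mfg$-invariant, and for the vector representation $\bt_M(u)$ is proportional to $\tr\,S_M(u)$. The algebra $\mcB$ commutes with $\mfk$. It therefore acts on the space $V[\beta]^{\rm sing}$ of vectors killed by the positive root vectors of $\mfk$.

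\begin{thrm}\label{T:compl}
Let $\theta'=\id$, and fix $\beta$. For all sufficiently large $n$ there is a dense Zariski open set of pairs $(P,S)$ of tuples of monic polynomials of degree $n$ on which the following holds, with $\La=P/S$.

The algebra $\mcB$ is diagonalizable with simple spectrum on $L(\La)[\beta]^{\rm sing}$. The map $\bv\mapsto\chi_{\La^\bv}$ is a bijection from the set of admissible solutions of the Bethe equations with $|\bv|=\beta$ onto this spectrum.
\end{thrm}

The open set contains highest weights of finite-dimensional modules. Indeed, the highest weights of tensor products of Kirillov--Reshetikhin modules, $n$ of each colour, are Zariski dense.

\begin{proof}
It suffices to treat a generic pair $(P,S)$. The assertion then spreads to an open set, on which the dimensions of the spaces involved are constant and the admissible solutions form a finite \'etale cover. By Lemma \ref{L:W}, $L(\La)=W_P$. Let $\la$ be its highest weight.

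Let $g$ be the torus element of Section 3.2. We shall use the following fact:
\begin{equation}\label{span}
\text{the form $(h,h)$ on $\mfh$ is a linear combination of the forms }\tr_M(g\,h^2).
\end{equation}
To see this, note that the characters of the integral modules span the Weyl group invariant functions on the torus. By interpolation and averaging, one such function has the $2$-jet $(h,h)$ at the point $g$.

Let $\chi_{\La^\bv}$ be a character occurring in $W_P[\beta]$, as in Theorem \ref{T:form}. Write $\bv=\bv_0\sqcup\bv_1$, where $\bv_0$ consists of the points lying in $\kk$.

\smallskip
\emph{Step 1: the points of $\bv_1$ are isolated and solve the Bethe equations.} Suppose that they fall into $l$ classes up to sign and congruence. Choose signs so that each class lies in one regular coset. The field $\kk(\bv)$ has transcendence degree at most $l$ over $\kk$. So $(P,S)$ cannot lie on a subvariety of codimension greater than $l$ defined over $\kk(\bv)$.

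Consider the map which sends $(P,S)$ to the jets of the functions
\[
Z_j^{-1}=B_j^{-1}\,S_jP_j^\vee/P_jS_j^\vee
\]
required by Lemma \ref{L:cluster} on these $l$ cosets. For large $n$, the jets of $P_j$ and $S_j$ at these points and at their negatives are independent coordinates. Also, $S_j$ and $P_j^\vee$ have no common zero. So the map is smooth at $(P,S)$.

By Lemma \ref{L:cluster}, each coset imposes at least one condition, and at least two unless it contains a single simple root. Hence each coset contains a single simple root, and the Bethe equation holds there. In other words, $(P,\bv_1)$ is a generic point of $\mcX_{|\bv_1|}(1^{\bv_0})$, where $1$ is the trivial $\ell$-weight.

\smallskip
\emph{Step 2: $\bv_0$ is empty.} Specialize $(P,\bv_1)$ to $(P',\bb)$, where $P'$ is any tuple vanishing at a fixed set $\bb$ of roots of $S$ with $|\bb|=|\bv_1|$. Then apply automorphisms of $\C$ over $\kk$ which translate the roots of $S$. We find that, for all $c\in\kk$ and all such $P'$, the function
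\begin{equation}\label{far}
E_M\big(u;\ \La'(w-c),\ \bv_0\sqcup(\bb+c)\big),\qquad \La'=P'/S,
\end{equation}
is an eigenvalue of $t_M(u)$ on $W_{P'}(c)[\beta]$. We expand at $c=\infty$.

Since $\phi_M$ vanishes on $\mfg Y$, formula \eqref{R2} gives
\[
(\phi_M\ot1)\,\mcR(-c)=\phi_M(1)-c^{-2}\sum_a\phi_M(J(x_a))\,x^a+O(c^{-3}).
\]
The sum lies in $\mfh$, because $\phi_M$ has weight zero. So, modulo $c^{-3}$, the operator $t_M(u)$ is a scalar on $W_{P'}(c)[\beta]$. This scalar differs from the vacuum eigenvalue $E_M(u;\La'(w-c),\emptyset)$ by $c^{-2}$ times a function independent of $P'$.

On the other hand, let $\la'$ be the highest weight of $W_{P'}$, which can be arbitrary. Then
\[
\La_j'(-w-c)/\La'_j(w-c)=1+2c^{-2}(\la',\al_j)\,w+O(c^{-3}).
\]
The points $\bb+c$ contribute to each term of \eqref{far} a factor $1+O(c^{-2})$ which is independent of $P'$. Let $Q^0$ be the polynomials of $\bv_0$. Compare the constant terms, and the parts of order $c^{-2}$ which are linear in $\la'$. We obtain
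\[
\sum_{\bc\in\mcC(M)}\big(Q^0[m_0^\bc](u)-1\big)\,f(\bc)\prod_{(j,b)\in\bc}B_j(u+b)^{-1}=0
\]
both for $f=1$ and for $f(\bc)=\sum_{(j,b)\in\bc}(\la',\al_j)(u+b)$.

Now let $u\to\infty$. If $m$ has weight $\omega$, then $Q^0[m](u)=1-2(|\bv_0|,\omega)/u+O(u^{-2})$. Also $B_j(\infty)=\al_j(g)$. The leading terms of the two identities give $\tr_M(g\,h\,h')=0$, for $h=|\bv_0|$ and all $h'\in\mfh$. By \eqref{span}, $(h,h)=0$, so $\bv_0=\emptyset$. Thus $\bv$ is an admissible solution.

\smallskip
\emph{Step 3: on singular vectors, $|\bv|=\beta$.} Expand $\bt_M(u)$ by means of \eqref{R2}. The terms containing $J(x^a)$ in the last leg are killed by the $\mfg$-invariant covector $\ka'$. So the coefficient of $u^{-2}$ is a $\mfk$-invariant element of $U(\mfg)$ of degree at most two. As $\ka$ is proportional to $g+O(u^{-1})$, the quadratic symbol of this element is a nonzero multiple of $x\mapsto\tr_M(g\,x^2)$.

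This form depends only on the $\mfk$-component of $x$, because $g$ anticommutes with $\mfp$. By \eqref{span} and $\mfk$-invariance, $\mcB$ contains an element $C_\mfk+h_0$, with $h_0$ in the centre of $\mfk$.

On $W_P[\beta]^{\rm sing}$ this element acts by its value at the highest weight $\la-\beta$. The character $\chi_{\La^\bv}$ sends it to its value at $\la-|\bv|$. The difference of these values is affine in the generic weight $\la$, with linear part $2(\la,|\bv|-\beta)$. So $|\bv|=\beta$.

\smallskip
\emph{Step 4: each solution occurs exactly once.} Let $\bv$ be an admissible solution with $|\bv|=\beta$. Then $(P,\bv)$ is a generic point of $\mcX_\beta(1)$. By Proposition \ref{P:main}, $\chi_{\La^\bv}$ occurs in $W_P[\beta]$. By Theorem \ref{T:form} and Lemma \ref{L:uniq}, it does not occur in $W_P[\beta']$ for any $\beta'<\beta$. So its eigenvectors in $W_P[\beta]$ are singular. By Lemma \ref{L:uniq}, distinct solutions give distinct characters.

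It remains to show that the algebraic multiplicity is one. Multiplicities can only increase under specialization. So it suffices to treat $\chi_0=\chi_{\La_0^\bb}$ in $W_{P^\bb}[\beta]$, where $\La_0=P^\bb/S$ and $|\bb|=\beta$.

Suppose that $\chi_0$ occurs in this degree in an irreducible subquotient $L(\La_0^\bc)$. By Theorem \ref{T:form} and Lemmas \ref{L:uniq} and \ref{L:W}, we have $\bc\subset\bb$. If $(i,b)\in\bb\setminus\bc$, then $b$ cancels in $\La_0$ and is transcendental over the field of definition of $\La_0^\bc$. Replacing $b$ by its conjugates over this field gives, by Lemma \ref{L:uniq}, infinitely many characters in one finite-dimensional space. This is impossible, so $\bc=\bb$. The multiplicity of $\chi_0$ is therefore at most the dimension of the $\ell$-weight space of $\La_0^\bb$, which is one by Lemma \ref{L:W}.
\end{proof}

We close with the case left open. When both boundaries are non-trivial, the conclusion of Step 2 can fail. Take $\mfg=\mfsl_2$ and $\eps_1=\eps_1'=-1$. For one pair of roots $\pm v$, the Bethe equation reads
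\[
(v+p)(v+p')\La(v)=(v-p)(v-p')\La(-v).
\]
As $p'\to-p\neq0$, one solution tends to $v=p$, independently of $\La$. In the limit the boundary factor cancels, and $Q=w^2-p^2$ gives an eigenvalue without solving \eqref{BAE}. It would be interesting to classify such frozen roots for every symmetric pair placed at both ends, and to decide which special chains, such as the homogeneous ones, have simple spectrum.

\end{document}
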